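\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hh}{\widehat h}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Stable approximation\\ of the non-coercive advection-diffusion equation,\\ uniformly in the P\'eclet number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite element approximations of $-\eps\Delta u+b\cdot\nabla u+cu=f$, $c\ge0$, without the usual condition $c-\frac12\dv b\ge0$. The field $b$ is Lipschitz continuous and may have stagnation points and closed orbits. Our only stability assumption is that the continuous problem is uniformly stable in $L^\infty$. We prove that the streamline diffusion method of degree $k$, supplemented with a jump penalty and a small subgrid viscosity, is well-posed on fine shape-regular meshes and has the classical accuracy $(\eps^{1/2}+h^{1/2})h^k$, with thresholds and constants independent of $\eps$. It converges uniformly in $\eps$ for every bounded $f$. No modification of the streamline diffusion method is needed when $h\lesssim\eps^{2/3}$, whereas the unmodified method can be singular when $\eps\lesssim h^2$. The proof shows that the local mean square of a discrete solution is, up to small terms, a subsolution of the continuous equation.
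\end{abstract}

\section{Introduction and motivation}

This article is concerned with the finite element approximation of
\begin{equation}
\label{eq:pb}
L_\eps u:=-\eps\Delta u+b\cdot\nabla u+c\,u=f\quad\text{in $\Omega$},\qquad u=0\quad\text{on $\partial\Omega$},
\end{equation}
with $c\ge0$, when two difficulties occur together: the diffusion $\eps$ is small compared with the mesh size $h$, and the problem is not coercive.

For stabilized methods of degree $k$, such as the streamline diffusion (SUPG) method~\cite{BH,JNP}, the reference result is the estimate
\begin{equation}
\label{eq:classical}
\|u-u_h\|_{L^2(\Omega)}+\eps^{1/2}\|\nabla(u-u_h)\|_{L^2(\Omega)}\le C\,(\eps^{1/2}+h^{1/2})\,h^k,
\end{equation}
where $C$ depends on the derivatives of order $k+1$ of $u$ but not otherwise on $\eps$. It is classically proved (see~\cite{JNP,RST}) under the condition
\begin{equation}
\label{eq:coer}
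c-\tfrac12\dv b\ge c_0>0.
\end{equation}
The equation itself does not need this condition. If $c\ge c_0>0$, the maximum principle gives $\|u\|_{L^\infty}\le\|f\|_{L^\infty}/c_0$ for every $b$ and every $\eps$. It is natural to ask whether~\eqref{eq:classical} can be obtained, by a linear method on a general mesh, as soon as the continuous problem is stable in this sense.

Several approaches to non-coercive problems are known. The argument of Schatz~\cite{Schatz} and the primal--dual method of Burman~\cite{Bu1} (see also~\cite{BuHe}) rest on elliptic regularity estimates, whose constants degenerate with $\eps$. Monotone finite volume schemes~\cite{DG} need no coercivity but have low order. Residual minimization in $L^p$~\cite{Gu2,MTZ} leaves the Hilbertian framework at the price of a nonlinear method. Ayuso and Marini~\cite{AM} relax~\eqref{eq:coer}, for fields without stagnation points and closed orbits, by testing with $wu_h$ for a fixed smooth weight $w$; see~\cite{Bu2} for non-coercive transport equations. Le Bris, Legoll and Madiot~\cite{LLM} take as weight the invariant measure $\sigma$, a positive solution of the adjoint equation. Their method is well-posed on every mesh once $\sigma$ has been computed accurately enough. However, their error bound contains the ratio $\sup\sigma/\inf\sigma$, which is in general exponentially large in $1/\eps$. They also point out the lack of a theory for the classical stabilized methods in the absence of coercivity.

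A fixed weight cannot settle the question. It replaces~\eqref{eq:coer} by the positivity of $2cw-\dv(bw)$, and this quantity equals $(2c-\dv b)w$ at a zero of $b$. In fact the problem need not be uniformly stable in $L^2$ at all. Take $b(x)=x$ on a convex domain containing the origin, a constant $c\in(0,d/2)$, and for $f$ the indicator function of the ball $B(0,s)$. As $\eps\to0$ the solution tends to $c^{-1}\min(1,(s/|x|)^c)$. Its $L^2$ norm is of order $s^c$, much larger than $\|f\|_{L^2}\simeq s^{d/2}$.

\medskip

Our starting point is the identity
\begin{equation}
\label{eq:square}
\tfrac12L_\eps(u^2)+\eps|\nabla u|^2+\tfrac12c\,u^2=fu .
\end{equation}
Integrating it over $\Omega$ leads to~\eqref{eq:coer}, and integrating it against $\sigma$ leads to the method of~\cite{LLM}. One can also read it as saying that $u^2$ is a subsolution, and apply the maximum principle. A finite element solution does not satisfy~\eqref{eq:square} pointwise. We show that it does so approximately after averaging over balls that contain many elements. The maximum principle of the \emph{continuous} operator then controls the local mean square of the discrete solution, although the scheme is not monotone. In effect the Green function of the problem serves as a weight, but it is never computed and no bound on its derivatives is needed.

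Averaging does not commute with $b\cdot\nabla$, and some viscosity is required to absorb the commutator. When $\eps$ is too small we add a viscosity that acts on the small scales only. The ingredients of the scheme are not new. Viscosities of this kind go back to Tadmor~\cite{Ta}, Guermond~\cite{Gu1} and Layton~\cite{La}, and the jump penalty is of the type studied in~\cite{BuHa}. For $k=1$ our viscosity is of order $h^{3/2}$, like the crosswind diffusion that Johnson, Schatz and Wahlbin~\cite{JSW} introduced for another purpose. The proof borrows weighted test functions and superapproximation from~\cite{JNP,JSW}, and it is reminiscent of the doubling of variables of Kruzhkov~\cite{Kr} and of the commutator estimate of DiPerna and Lions~\cite{DL}. To our knowledge, the subsolution property and the results drawn from it are new.

\medskip

The article is organized as follows. Section~\ref{sec:setting} gathers what we need on the continuous problem. Section~\ref{sec:disc} defines the method and contains its analysis. The key estimate is Proposition~\ref{prop:local}, proved in Appendix~\ref{app:local}, and the main result is Theorem~\ref{th:main}. Section~\ref{sec:impl} comments on the implementation and gives two counterexamples.

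\medskip

Our conclusions are the following. Suppose that $L_\eps^{-1}$ is bounded in $L^\infty(\Omega)$ uniformly for small $\eps$. Then, for any Lipschitz field $b$, in any dimension and for any degree:
\begin{enumerate}[(i)]
\item the modified method is well-posed below a mesh size independent of $\eps$, and it satisfies~\eqref{eq:classical} as well as local versions of this estimate (Theorem~\ref{th:main} and Corollary~\ref{cor:uniform});
\item it converges in $L^2(\Omega)$ uniformly in $\eps$ for every bounded $f$, with no regularity assumption on $u$ (Theorem~\ref{th:conv});
\item the classical SUPG method satisfies~\eqref{eq:classical} when $h\lesssim\eps^{2/3}$, which allows arbitrarily large mesh P\'eclet numbers, but it can be singular for $\eps\lesssim h^2$ (Proposition~\ref{prop:counter}).
\end{enumerate}

\section{Mathematical setting and theoretical results}
\label{sec:setting}

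Throughout the article we assume that
\begin{equation}
\label{hyp:data}
\left\{
\begin{aligned}
&\text{$\Omega\subset\R^d$, $d\ge1$, is a bounded Lipschitz polytope};\\
&\text{$b$ and $c$ are bounded by $\Lambda$ and $\Lambda$-Lipschitz on $\overline\Omega$, and $c\ge0$}.
\end{aligned}
\right.
\end{equation}
We extend $b$ and $c$ to bounded Lipschitz functions on $\R^d$, with $c\ge\min(1,\dist(\cdot,\Omega))$, and denote by $X_t$ the flow of $b$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$, and we set
$$
a_\nu(v,\varphi)=\nu(\nabla v,\nabla\varphi)+(b\cdot\nabla v+cv,\varphi).
$$

\subsection{The stability constant}

For each $\nu>0$, the Dirichlet problem for $L_\nu$ is well-posed~\cite[Theorem 8.3]{GT}. Let $\tau_\nu\in C^2(\Omega)\cap C(\overline\Omega)$ solve $L_\nu\tau_\nu=1$ with $\tau_\nu=0$ on $\partial\Omega$. By the maximum principle, $\tau_\nu\ge0$ and
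$$
T_\nu:=\max_{\overline\Omega}\tau_\nu=\|L_\nu^{-1}\|_{L^\infty(\Omega)\to L^\infty(\Omega)}.
$$
The next lemma is classical in spirit (compare~\cite{DEF}) and describes when $T_\nu$ stays bounded. We set $\pi_x(t)=\exp\big(-\int_0^tc(X_{-s}(x))\,ds\big)$.

\begin{lemma}
\label{lem:T}
\begin{enumerate}[i)]
\item If $c\ge c_0>0$ on $\Omega$, then $T_\nu\le1/c_0$.
\item If $\{x\in\overline\Omega:\ c(x)=0\}$ contains no complete trajectory of $b$, then $\limsup_{\nu\to0}T_\nu<\infty$.
\item If $\liminf_{\nu\to0}T_\nu\le T$ and $X_{-t}(x)\in\Omega$ for all $t\ge0$, then $\pi_x(t+1)\le Te^{-t/T}$ for all $t\ge0$. In particular, $\{x\in\Omega:\ c(x)=0\}$ contains no complete trajectory.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is the maximum principle. In case (ii), compactness gives $t_1>0$ and $c_1>0$ such that $\pi_x(t_1)\le1-c_1$ for all $x\in\R^d$. The Lipschitz function $\phi(x)=\int_0^{t_1}\pi_x(t)\,dt$ satisfies $b\cdot\nabla\phi+c\phi=1-\pi_x(t_1)\ge c_1$. A mollification $\widetilde\phi\ge0$ of $\phi$ therefore satisfies $L_\nu\widetilde\phi\ge c_1/2$ for small $\nu$, whence $\tau_\nu\le2\widetilde\phi/c_1$.

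In case (iii), the Feynman--Kac formula for $\tau_\nu$ and Fatou's lemma give $\int_0^\infty\pi_x\le T$. Applied at the point $X_{-t}(x)$, this reads $\int_t^\infty\pi_x\le T\pi_x(t)$. Hence $\int_t^\infty\pi_x\le Te^{-t/T}$, and we conclude since $\pi_x$ is nonincreasing.
\end{proof}

None of these conditions involves $\dv b$. When $c=0$ and $b$ has a saddle point, $T_\nu$ is unbounded but may grow slowly. For $b=(2x_1,-x_2)$ on $(-1,1)^2$, the function $\log\frac{\nu+1}{\nu+x_2^2}$ is a supersolution, so that $T_\nu\le\log(1+1/\nu)$. We shall keep track of the dependence on $T_\nu$ in order to cover such cases.

\subsection{Local norms and weights}

We fix $\nu>0$ and two numbers $T$ and $\theta>0$ such that
\begin{equation}
\label{hyp:theta}
T\ge\max(1,T_\nu),\qquad\theta\le\kappa/T,\qquad\nu\le\theta^4,
\end{equation}
where $\kappa$ is a small constant. Two lengths play a role:
$$
r=(\theta\nu)^{1/2},\qquad\rho=(\nu/\theta^3)^{1/2}.
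$$
Note that $r=\theta^2\rho$ and $\rho\le\theta^{1/2}$. We call a weight $\omega=e^{-\psi}$ \emph{admissible} if $\psi\in C^2(\overline\Omega)$ and
\begin{equation}
\label{eq:adm}
|\psi(x)-\psi(x')|\le|x-x'|/\rho,\qquad\Delta\psi\le\rho^{-2},\qquad b\cdot\nabla\psi\ge-\theta\qquad\text{on $\overline\Omega$}.
\end{equation}
The main example is $\omega=1$. The other weights only serve to localize the estimates. We measure functions in the norm
$$
\|g\|_{r,\omega}=\sup_{x\in\Omega}\ \omega(x)\Big(r^{-d}\int_{\Omega\cap B(x,r)}g^2\Big)^{1/2},
$$
written $\|g\|_r$ when $\omega=1$. Since $|\Omega\cap B(x,r)|\gtrsim r^d$ for $x\in\Omega$, Fubini's theorem gives
\begin{equation}
\label{eq:fubini}
\int_\Omega F\,g^2\lesssim\|g\|_{r,\omega}^2\int_\Omega\omega(x)^{-2}\sup_{\Omega\cap B(x,r)}F\ dx\qquad\text{for all $F\ge0$}.
\end{equation}
In particular $\|\omega g\|\lesssim\|g\|_{r,\omega}\lesssim\|\omega g\|_{L^\infty(\Omega)}$.

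Here and below, $\kappa$, $C$ and the constants hidden in $\lesssim$ depend only on $\Omega$, on $\Lambda$, and on the fixed parameters of the discretization introduced in Section~\ref{sec:disc} (namely $k$, $\delta_0$, $C_0$ and the shape regularity). They do not depend on $\eps$, $\nu$, $h$, $T$, $\theta$ or $\omega$.

\begin{lemma}
\label{lem:super}
If $\kappa\le1/96$ and $\omega$ is admissible, there is $\Theta\in C^2(\Omega)\cap C(\overline\Omega)$ such that $\omega^{-2}\le\Theta\le\sqrt2\,\omega^{-2}$ and $L_\nu\Theta\ge\Theta/(8T)$.
\end{lemma}

\begin{proof}
Let $\Theta_1=1+\tau_\nu/T$, $\Theta_2=e^{4\psi}$ and $\Theta=\sqrt{\Theta_1\Theta_2}$. We have $L_\nu\Theta_1/\Theta_1\ge1/(2T)$. By~\eqref{eq:adm}, $L_\nu\Theta_2/\Theta_2\ge-20\theta^3-4\theta\ge-1/(4T)$. It remains to use the identity
$$
\frac{L_\nu\Theta}{\Theta}=\frac12\Big(\frac{L_\nu\Theta_1}{\Theta_1}+\frac{L_\nu\Theta_2}{\Theta_2}\Big)+\frac\nu4\Big|\nabla\log\frac{\Theta_1}{\Theta_2}\Big|^2.\qedhere
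$$
\end{proof}

We shall average with the kernel
$$
\chi_\xi(x)=r^{-d}\exp\Big(-\sqrt{1+|x-\xi|^2/r^2}\Big),\qquad\text{which satisfies}\quad|\nabla^j\chi_\xi|\le C_j\,r^{-j}\chi_\xi .
$$
Its centre is pushed slightly outwards, so that the averages attached to boundary points are small.

\begin{lemma}
\label{lem:kernel}
There is a constant $C_\star$, depending only on $\Omega$, with the following property. For any $R\ge1$, if $\kappa$ is small enough in terms of $R$, there is a smooth map $\Phi:\R^d\to\R^d$ with
\begin{equation}
\label{eq:Phi}
|\Phi(y)-y|+|\nabla\Phi(y)-\mathrm{Id}|+|\nabla^2\Phi(y)|\le C_\star Rr
\end{equation}
such that the functions $w_y=\chi_{\Phi(y)}$ and $\widehat w_y(x)=(1+|x-\Phi(y)|^2/r^2)\,w_y(x)$ satisfy, for all admissible $\omega$ and all $g\in L^2(\Omega)$,
\begin{gather}
\label{eq:k1}
\|g\|_{r,\omega}^2\le C_\star\sup_{y\in\Omega}\ \omega(y)^2\int_\Omega w_y\,g^2,\\
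\label{eq:k2}
\omega(y)^2\int_\Omega\widehat w_y\,g^2\le C_\star\|g\|_{r,\omega}^2\times\begin{cases}1&\text{if $y\in\Omega$},\\ e^{-R/4}&\text{if $y\in\partial\Omega$}.\end{cases}
\end{gather}
\end{lemma}

\begin{proof}
There is a field $\Xi\in C_c^\infty(\R^d)^d$ whose outward normal component is bounded below by a positive constant a.e. on $\partial\Omega$~\cite[Lemma 1.5.1.9]{Gr}. In a chart where $\Omega=\{\phi<0\}$ with $\phi(x)=x_d-\phi_0(x_1,\dots,x_{d-1})$, the Lipschitz function $\phi$ thus increases at a positive rate in the direction $\Xi(y)$ near $y\in\partial\Omega$. After multiplying $\Xi$ by a constant, we get $\dist(y+t\Xi(y),\Omega)\ge t$ for $y\in\partial\Omega$ and $0<t\le t_0$. For $t_0$ small, the maps $\Phi_t=\mathrm{Id}+t\Xi$ are diffeomorphisms. If $x\in\Omega$, the path $t\mapsto\Phi_t^{-1}(x)$ cannot meet $\partial\Omega$, hence $\Omega\subset\Phi_t(\Omega)$. We take $\Phi=\Phi_{Rr}$.

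Let $x\in\Omega$ and $y=\Phi^{-1}(x)\in\Omega$. Then $w_y\ge e^{-\sqrt2}r^{-d}$ on $B(x,r)$, and $\omega(x)\le2\omega(y)$ since $Rr/\rho=R\theta^2$ is small. This proves~\eqref{eq:k1}.

Next, let $y\in\overline\Omega$ and $\xi=\Phi(y)$. With constants independent of $R$, we have $\sup_{B(x,r)}\widehat w_y\lesssim r^{-d}e^{-3|x-\xi|/(4r)}$ and $\omega(y)^2\omega(x)^{-2}\lesssim e^{|x-\xi|/(4r)}$. By~\eqref{eq:fubini}, the left-hand side of~\eqref{eq:k2} is bounded by a constant times
$$
\|g\|_{r,\omega}^2\int_\Omega r^{-d}e^{-|x-\xi|/(2r)}\,dx\lesssim\|g\|_{r,\omega}^2\,e^{-\dist(\xi,\Omega)/(4r)}.\qedhere
$$
\end{proof}

\section{Discretization and numerical analysis}
\label{sec:disc}

Let $\mathcal T_h$ be a conforming, shape-regular simplicial mesh of $\Omega$ (for $d=1$, this means that adjacent intervals have comparable lengths). It need not be quasi-uniform. We denote by $h_K$ the diameter of $K\in\mathcal T_h$, by $\hh$ the piecewise constant function equal to $h_K$ on $K$, and by $h$ its maximum. For an interior face $F$, $h_F$ is the larger diameter of the two adjacent elements and $[\,\cdot\,]$ is the jump across $F$. Let $V_h\subset H^1_0(\Omega)$ be the Lagrange space of degree $k\ge1$ and $I_h$ the nodal interpolation operator. Derivatives of piecewise smooth functions are taken elementwise.

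The method involves three stabilization terms. The first is the SUPG term, with parameter
$$
\delta=\delta_0\min(\hh,\hh^2/\eps).
$$
As usual, $\delta_0>0$ is fixed and small enough in terms of $\Lambda$, $k$ and the shape regularity (see~\eqref{eq:C1} below). The second is the jump penalty
$$
J(v,\varphi)=h^{2k+1}\sum_F\sum_{i=1}^kh_F^{2i-2k-1}\int_F[\nabla^iv]:[\nabla^i\varphi],
$$
where $F$ runs over the interior faces. The third is a subgrid viscosity. We partition $\Omega$ into cells $O$, each of diameter at most $C_0\rho$ and containing a ball of radius $\rho/C_0$. On each cell, $\Pi v$ is the $L^2(O)$ projection of $v$ on $\PP^k$, and $Gv=\nabla\Pi v$. By equivalence of norms on $\PP^k$,
\begin{equation}
\label{eq:G}
\|\Pi v\|_{L^\infty(O)}+\rho\,\|Gv\|_{L^\infty(O)}\lesssim\rho^{-d/2}\|v\|_{L^2(O)}.
\end{equation}
Together with~\eqref{eq:fubini}, this gives $\|Gv\|\lesssim\rho^{-1}\|v\|$ and $\|Gv\|_{r,\omega}\lesssim\rho^{-1}\|v\|_{r,\omega}$.

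Given $\gamma\in\{0,1\}$ and $\nu\ge\eps$, we set
$$
A_h(v,\varphi)=a_\eps(v,\varphi)+(\delta L_\eps v,b\cdot\nabla\varphi)+\gamma J(v,\varphi)+(\nu-\eps)(\nabla v-Gv,\nabla\varphi).
$$
The discrete problem reads:
\begin{equation}
\label{eq:method}
\text{Find $u_h\in V_h$ such that, for all $\varphi\in V_h$,}\quad A_h(u_h,\varphi)=(f,\varphi+\delta\,b\cdot\nabla\varphi).
\end{equation}
For $\gamma=0$ and $\nu=\eps$, this is the classical SUPG method. We assume that
\begin{equation}
\label{hyp:mesh}
\eps\le\nu,\qquad h\le\theta^4\,\nu^{\frac{q+1}{2q+1}},\qquad\text{where $q=1$ if $\gamma=0$ and $q=k$ if $\gamma=1$}.
\end{equation}
Since $\nu\le1$, this implies
\begin{equation}
\label{eq:scales}
h\le\theta^4,\qquad h\le\theta^3r,\qquad h^{2q+1}\le\theta^{7q+3}\,r^{2q+2}.
\end{equation}

\subsection{Preliminary estimate}

To treat stability and consistency together, we consider right-hand sides built from square integrable functions $g_0$, $g_1$ (vector-valued), $g_2$, and from a piecewise smooth function $\eta$. The size of $(g_1,g_2,\eta)$ is measured by the function $\DD\ge0$ defined on each element $K$ by
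\begin{equation}
\label{eq:D}
\DD^2=\frac{|g_1|^2}{\theta^2\nu}+\frac{g_2^2}{h_K}+\gamma\,\frac{h^{2k+1}}{|K|}\sum_{F\subset\partial K}\sum_{i=1}^kh_F^{2i-2k-1}\int_F|[\nabla^i\eta]|^2,
\end{equation}
the sum being restricted to interior faces. For a positive function $w$, we write $\|g\|_w^2=\int_\Omega wg^2$. The following proposition is the discrete counterpart of~\eqref{eq:square}.

\begin{proposition}
\label{prop:local}
Assume~\eqref{hyp:data}, \eqref{hyp:theta} and~\eqref{hyp:mesh}. Fix $R\ge1$, let $\kappa$ be small enough in terms of $R$, and let $w_y$, $\widehat w_y$ be as in Lemma~\ref{lem:kernel}. Let $v\in V_h$ and $m=\delta L_\eps v-g_2$, and suppose that
\begin{equation}
\label{eq:general}
a_\nu(v,\varphi)+(m,b\cdot\nabla\varphi)+\gamma J(v,\varphi)=(g_0,\varphi)+(g_1,\nabla\varphi)+\gamma J(\eta,\varphi)\qquad\forall\varphi\in V_h.
\end{equation}
Then the smooth function
$$
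Z(y)=\int_\Omega w_y\,(v^2-2mv)
$$
satisfies, for all $y\in\overline\Omega$,
\begin{equation}
\label{eq:ZY}
\tfrac12\|v\|_{w_y}^2-4\|\DD\|_{w_y}^2\le Z(y)\le2\|v\|_{w_y}^2+4\|\DD\|_{w_y}^2,
\end{equation}
and, for all $y\in\Omega$,
\begin{equation}
\label{eq:sub}
L_\nu Z(y)\le C_R\Big(\theta\,\|v\|_{\widehat w_y}^2+\|v\|_{\widehat w_y}\|g_0\|_{w_y}+\|\DD\|_{w_y}^2\Big).
\end{equation}
\end{proposition}

The proof is given in Appendix~\ref{app:local}. The essential feature of~\eqref{eq:sub} is the small factor $\theta$. An ordinary energy estimate would produce $\|\dv b\|_{L^\infty}$ in its place. The correction $-2mv$ in the definition of $Z$ accounts for the SUPG term, which is not small when it acts on the kernel.

\subsection{Stability of the discrete problem}

We denote by $E_1(v)=\nu\|\nabla v\|^2+\|\delta^{1/2}b\cdot\nabla v\|^2+\gamma J(v,v)$ the usual stabilized energy.

\begin{proposition}
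\label{prop:stab}
Assume~\eqref{hyp:data}, \eqref{hyp:theta} and~\eqref{hyp:mesh}, with $\kappa$ small enough. Let $v\in V_h$ satisfy
$$
A_h(v,\varphi)=(g_0,\varphi)+(g_1,\nabla\varphi)+(g_2,b\cdot\nabla\varphi)+\gamma J(\eta,\varphi)\qquad\forall\varphi\in V_h.
$$
Then, for any admissible weight $\omega$,
\begin{equation}
\label{eq:stab}
\|v\|_{r,\omega}\lesssim T\,\|g_0\|_{r,\omega}+T^{1/2}\|\DD\|_{r,\omega}.
\end{equation}
In addition,
\begin{equation}
\label{eq:garding}
E_1(v)\lesssim\|v\|^2+\|g_0\|^2+\|\DD\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $M=\|v\|_{r,\omega}$. The proof has three steps.

\medskip\noindent{\bf Step 1: the subgrid term.}
The function $v$ satisfies~\eqref{eq:general} with $g_1$ replaced by $g_1+(\nu-\eps)Gv$. Let $\widetilde\DD$ be the corresponding function~\eqref{eq:D}. By~\eqref{eq:G},
\begin{equation}
\label{eq:Dtilde}
\|\widetilde\DD\|_{r,\omega}^2\lesssim\|\DD\|_{r,\omega}^2+\frac{\nu}{\theta^2\rho^2}M^2=\|\DD\|_{r,\omega}^2+\theta M^2 .
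\end{equation}

\noindent{\bf Step 2: the maximum principle.}
Let $Z$ be given by Proposition~\ref{prop:local} and $\Theta$ by Lemma~\ref{lem:super}, and set
$$
\lambda=\sup_{\partial\Omega}\omega^2Z_++8T\,\sup_\Omega\omega^2(L_\nu Z)_+ .
$$
Then $Z-\lambda\Theta\le0$ on $\partial\Omega$ and $L_\nu(Z-\lambda\Theta)\le0$ in $\Omega$. Since $c\ge0$, we obtain $Z\le\lambda\Theta$, hence $\omega^2Z\le\sqrt2\,\lambda$ in $\Omega$. By~\eqref{eq:k1}, \eqref{eq:k2} and~\eqref{eq:ZY},
$$
M^2\le2\sqrt2\,C_\star\lambda+8C_\star^2\|\widetilde\DD\|_{r,\omega}^2 .
$$
We bound the boundary term in $\lambda$ by~\eqref{eq:ZY} and~\eqref{eq:k2}, and the interior term by~\eqref{eq:sub} and~\eqref{eq:k2}. Using~\eqref{eq:Dtilde} and $T\ge1$, we get
$$
M^2\le6C_\star^2e^{-R/4}M^2+C_R'\,T\big(\theta M^2+M\|g_0\|_{r,\omega}+\|\DD\|_{r,\omega}^2\big).
$$
We first fix $R$ such that $6C_\star^2e^{-R/4}\le1/2$, and then $\kappa$ such that $C_R'\kappa\le1/4$. Since $T\theta\le\kappa$ and $M$ is finite, \eqref{eq:stab} follows.

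\medskip\noindent{\bf Step 3: the energy.}
We take $\varphi=v$ in~\eqref{eq:general}. We have $a_\nu(v,v)\ge\nu\|\nabla v\|^2-C\|v\|^2$, and $(m,b\cdot\nabla v)$ is bounded from below by~\eqref{eq:supg} with $w=1$. The right-hand side is at most $\|g_0\|\,\|v\|+C\|\widetilde\DD\|E_1(v)^{1/2}$. Since $\|\widetilde\DD\|\lesssim\|\DD\|+\|v\|$, Young's inequality yields~\eqref{eq:garding}.
\end{proof}

\subsection{Main result: estimation of $u-u_h$}

\begin{theorem}
\label{th:main}
There are constants $\kappa>0$ and $C$, depending only on $\Omega$, $\Lambda$, $k$, $\delta_0$, $C_0$ and the shape regularity, such that the following holds under~\eqref{hyp:data}, \eqref{hyp:theta} and~\eqref{hyp:mesh}. For any $f\in L^2(\Omega)$, Problem~\eqref{eq:method} has a unique solution, and, for any admissible weight $\omega$,
\begin{equation}
\label{eq:main-stab}
\|u_h\|_{r,\omega}\le C\,T\,\|f\|_{r,\omega}.
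\end{equation}
If the solution $u$ of~\eqref{eq:pb} belongs to $W^{k+1,\infty}(\Omega)$, then
\begin{align}
\label{eq:main-err}
\|u-u_h\|_{r,\omega}&\le C\,\EE\,\|\omega\nabla^{k+1}u\|_{L^\infty(\Omega)},\\
\label{eq:main-energy}
\|u-u_h\|+\eps^{1/2}\|\nabla(u-u_h)\|+\|\delta^{1/2}b\cdot\nabla(u-u_h)\|&\le C\,\EE\,\|\nabla^{k+1}u\|_{L^\infty(\Omega)},
\end{align}
where
$$
\EE=T^{1/2}\Big(h^{k+1/2}+\theta^{-1}\eps^{1/2}h^k+\theta^{-1}(\nu-\eps)^{1/2}\rho^k\Big).
$$
\end{theorem}

\begin{proof}
Any solution of~\eqref{eq:method} satisfies the assumption of Proposition~\ref{prop:stab} with $g_0=f$, $g_1=0$, $g_2=\delta f$ and $\eta=0$. Since then $\DD\lesssim|f|$, we obtain~\eqref{eq:main-stab}. This gives uniqueness, and therefore existence.

Let now $u\in W^{k+1,\infty}(\Omega)$, $\eta=u-I_hu$ and $v=u_h-I_hu$. Since $J(u,\cdot)=0$, we have
$$
A_h(v,\varphi)=A_h(\eta,\varphi)-(\nu-\eps)(\nabla u-Gu,\nabla\varphi)\qquad\forall\varphi\in V_h .
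$$
After integrating $(b\cdot\nabla\eta,\varphi)$ by parts, we can apply Proposition~\ref{prop:stab} with
$$
g_0=(c-\dv b)\,\eta,\qquad g_1=\nu\nabla\eta-(\nu-\eps)(G\eta+\nabla u-Gu),\qquad g_2=\delta L_\eps\eta-\eta .
$$
Let $N=\|\omega\nabla^{k+1}u\|_{L^\infty(\Omega)}$. The weight $\omega$ varies by a bounded factor over distances of order $\rho$. The interpolation estimates on the elements~\cite{BS}, polynomial approximation on the $C\rho$-neighbourhoods of the cells in $\Omega$, and~\eqref{eq:G} therefore give
$$
\omega|\nabla^j\eta|\lesssim\hh^{k+1-j}N\quad(0\le j\le k+1),\qquad\omega\big(|G\eta|+|\nabla u-Gu|\big)\lesssim\rho^kN .
$$
Using $\delta\lesssim\hh$, $\delta\eps\lesssim\hh^2$ and $h\le\rho$, we deduce that
$$
\omega|g_0|\lesssim h^{k+1}N,\qquad\omega|g_2|\lesssim\hh^{k+1}N,\qquad\omega^2|g_1|^2/\nu\lesssim\big(\eps h^{2k}+(\nu-\eps)\rho^{2k}\big)N^2 .
$$
The last term of~\eqref{eq:D} is bounded by $C\omega^{-2}h^{2k+1}N^2$. Since $Th\le1$, \eqref{eq:stab} yields $\|v\|_{r,\omega}\lesssim\EE N$. For $\omega=1$, \eqref{eq:garding} then yields $E_1(v)^{1/2}\lesssim\EE N$. The triangle inequality gives~\eqref{eq:main-err} and~\eqref{eq:main-energy}.
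\end{proof}

According to~\eqref{eq:main-stab}, the discrete problem is, up to a constant factor and to averaging at the scale $r$, as stable as the continuous problem with diffusion $\nu$. The choice $\gamma=0$, $\nu=\eps$ shows that the classical SUPG method of any degree satisfies~\eqref{eq:classical} as soon as $h\le\theta^4\eps^{2/3}$. The mesh P\'eclet number may then be of order $\eps^{-1/3}$. The next result removes every relation between $h$ and $\eps$.

\begin{corollary}
\label{cor:uniform}
Assume~\eqref{hyp:data}, and that $T_\nu\le T$ for all $0<\nu\le\nu_0$, with $T\ge1$. Fix $\theta\le\min(\kappa/T,\nu_0^{1/4})$, and choose $\gamma=1$ and
$$
\nu=\max\Big(\eps,\ (h/\theta^4)^{\frac{2k+1}{k+1}}\Big).
$$
Then, for all $0<\eps\le\theta^4$ and all $h\le\theta^8$, Problem~\eqref{eq:method} is well-posed, \eqref{eq:main-stab} holds, and \eqref{eq:main-err}--\eqref{eq:main-energy} hold with $\EE$ replaced by
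$$
C_\theta\,(\eps^{1/2}+h^{1/2})\,h^k,
$$
where $C_\theta$ is independent of $\eps$ and $h$. For $k=1$, the same is true with $\gamma=0$.
\end{corollary}

\begin{proof}
Conditions~\eqref{hyp:theta} and~\eqref{hyp:mesh} hold with $q=k$. If $\nu>\eps$, then $\nu^{1/2}\rho^k=\theta^{-3k/2}\nu^{(k+1)/2}$ is a fixed multiple of $h^{k+1/2}$.
\end{proof}

For $\eps\ge\theta^4$ the problem is not singularly perturbed, and the argument of~\cite{Schatz} applies. All the constants in Corollary~\ref{cor:uniform} are polynomial in $1/\theta$. For the saddle point of Section~\ref{sec:setting}, we may take $\theta\simeq1/|\log h|$, and~\eqref{eq:classical} holds for $\eps\le h$ up to a power of $|\log h|$.

\begin{remark}
The weight $\omega$ prevents layers from polluting the error upstream. Suppose for instance that $b_1\ge0$ on $\{x_1\ge s\}$. Then there is an admissible weight equal to $1$ on $\{x_1\le s\}$ and decaying like $e^{-(x_1-s)/\rho}$ beyond. If $u$ is smooth only where a cut-off function $\phi$ is supported, one applies~\eqref{eq:main-err} to $\phi u$ and~\eqref{eq:main-stab} to the right-hand side $f-L_\eps(\phi u)$.
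\end{remark}

Without any regularity of $u$, the method still converges uniformly in $\eps$.

\begin{theorem}
\label{th:conv}
Under the assumptions of Corollary~\ref{cor:uniform}, with $\kappa$ small enough, let $f\in L^\infty(\Omega)$. Let $u^\eps$ and $u_h^\eps$ be the solutions of~\eqref{eq:pb} and~\eqref{eq:method}. Then, along any shape-regular family of meshes,
$$
\lim_{h\to0}\ \sup_{0<\eps\le\theta^4}\|u^\eps-u_h^\eps\|_{L^2(\Omega)}=0 .
$$
\end{theorem}

The proof is given in Appendix~\ref{app:conv}.

\section{Implementation details and counterexamples}
\label{sec:impl}

\subsection{The subgrid viscosity}

Since $h\le\theta^5\rho$, the cells can be chosen as unions of elements. If the coefficients of $\Pi u_h$ are kept as additional unknowns, the linear system has $O(\#\mathcal T_h)$ nonzero entries. No adjoint problem and no finer mesh are involved.

For $k=1$ the operator $G$ can be omitted. Indeed, Proposition~\ref{prop:stab} remains true with $G=0$. In the proof of Theorem~\ref{th:main}, the consistency error is then written $(\nu-\eps)(\Delta u,\varphi)$ and included in $g_0$, while $g_1=\nu\nabla\eta$. With $\nu$ as in Corollary~\ref{cor:uniform}, the additional errors are $O(h^{3/2})$. For linear elements, it is thus enough to raise the diffusion coefficient in the Galerkin part of the SUPG method to $\max(\eps,Ch^{3/2})$.

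\subsection{Failure of the classical stabilizations}

The additional viscosity cannot be removed from Corollary~\ref{cor:uniform}. In the two examples below, $c\ge1$, so that $T_\nu\le1$ for all $\nu$. The fields $b$ depend on $h$, but they satisfy~\eqref{hyp:data} with a fixed $\Lambda$.

\begin{proposition}
\label{prop:counter}
Let $d=k=1$ and $\nu=\eps$, and consider uniform meshes.
\begin{enumerate}[i)]
\item Let $\gamma=0$, $\Omega=(0,1)$, $c=1$, and let $1/h\ge3$ be odd. There is a $512$-Lipschitz field $b$ with the following property. If the parameter $\delta$ is constant on each element, depends continuously on $\eps\ge0$, and satisfies $0\le\delta\le h/(2\|b\|_{L^\infty})$, then the SUPG matrix is singular for some $\eps\in(0,1100\,h^2)$.
\item Let $\gamma=1$, $\Omega=(-1,1)$, $c=4$ and $\eps=o(h^{3/2})$. There are uniformly Lipschitz fields $b$, right-hand sides $f$ and solutions $u_h$ of~\eqref{eq:method} such that, as $h\to0$, $\|f\|_{L^\infty}\to0$ while $u_h\ge1/2$ on $(0,h^{3/4})$.
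\end{enumerate}
\end{proposition}

The bound on $\delta$ in (i) covers our choice for small $h$, as well as the usual elementwise choices. Assertion (ii) shows that, for $k=1$ and $\gamma=1$, the exponent $2/3$ in~\eqref{hyp:mesh} is optimal.

\begin{proof}
(i) Let $[x_0,x_0+h]$ be the central element and $s=(x-x_0)/h$. We take $b=h\beta(s)$, where $\beta$ is the symmetric hat function with support $[0,1/4]$ and height $64$. Then $\delta\le1/128$ and
$$
\int\beta=8,\qquad\int\beta\,(s-\tfrac12)=-3,\qquad\int\beta^2=\frac{1024}3 .
$$
In the variable $s$, we have
$$
h^{-1}A_h(v,\varphi)=\int\eps h^{-2}v'\varphi'+(\beta v'+v)(\varphi+\delta\beta\varphi').
$$
For $\eps=1100\,h^2$ this form is coercive, since $(64+\frac12)^2<4\cdot1100$. Its determinant is therefore positive.

For $\eps=0$, it reduces to the mass form outside the central element. Eliminating the nodes outside this element preserves the sign of the determinant, and adds the same number $\mu\in(0,\frac13]$ to the two remaining diagonal entries. In the basis $(1,s-\frac12)$, the resulting matrix is
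$$
\begin{pmatrix}1+2\mu&8\\[2pt] 8\delta&\frac1{12}+\frac\mu2-3-3\delta+\frac{1024}3\delta\end{pmatrix}.
$$
Its last entry is at most $\frac14-3+\frac83<0$, so its determinant is negative. We conclude by continuity in $\eps$.

\medskip

(ii) The equation $U''''+4U=0$ has the solutions $e^{\pm s}\cos s$ and $e^{\pm s}\sin s$. Let $U\in C^\infty(\R)$ be equal to $e^s\cos s$ for $s\le0$, equal for $s\ge1$ to the decaying solution with $U(1)=2$ and $U'(1)=1$, and such that $U'>0$ on $[0,1]$. Let $\beta=-(U''''+4U)/U'$ on $[0,1]$ and $\beta=0$ elsewhere. Then $\beta\in C_c^\infty(\R)$ and $U''''+\beta U'+4U=0$.

Let $\ell=h^{3/4}$ and $b(x)=\ell\beta(x/\ell)$. Let $u_h$ interpolate $\phi(x)U(x/\ell)$, where $\phi\in C_c^\infty(\Omega)$ equals $1$ near $0$. Denote by $\varphi_j$ the hat function of the node $x_j$. For small $h$, $J(u_h,\varphi_j)$ is the fourth undivided difference of $u_h$ at $x_j$. Since $(h/\ell)^4=h$ and $\delta\lesssim h$, Taylor's formula gives, uniformly in $j$,
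$$
h^{-1}A_h(u_h,\varphi_j)=(U''''+\beta U'+4U)(x_j/\ell)+O\big(h/\ell+\ell+\eps/\ell^2\big)=o(1).
$$
The tridiagonal matrix $h^{-1}(\varphi_i,\varphi_j+\delta b\varphi_j')$ has entries $(\frac16,\frac23,\frac16)+O(\ell)$, so its inverse is bounded in the maximum norm. Hence $u_h$ solves~\eqref{eq:method} for some $f\in V_h$ with $\|f\|_{L^\infty}=o(1)$. Finally, $U\ge1$ on $[0,1]$.
\end{proof}

Some questions remain open. We do not know whether the classical SUPG method can fail for $h^2\ll\eps\ll h^{3/2}$. Our analysis does not cover problems for which $T_\nu$ is of order $1/\nu$ or larger, such as vortices or metastable wells with $c=0$. Finally, we have not tried to compute $\kappa$, and the practical choice of $\theta$ would require numerical experiments.

\appendix

\section{Proof of Proposition~\ref{prop:local}}
\label{app:local}

We fix $y$ and write $\xi=\Phi(y)$, $w=w_y$ and $P=\|v\|_{\widehat w_y}^2\ge\|v\|_w^2$. Constants may depend on $R$. Since $h\le r$, the weight $w$ varies at most by the factor $e$ on each element, so inverse inequalities hold in the weighted norms. We denote by $|v|_{J,w}^2$ the quantity $J(v,v)$ with the weight $w$ inserted in the face integrals, and we set
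$$
E=\nu\|\nabla v\|_w^2+\|\delta^{1/2}b\cdot\nabla v\|_w^2+\gamma|v|_{J,w}^2 .
$$
We call a quantity \emph{negligible} if, for every $\alpha\in(0,1)$, its absolute value is at most
$$
\alpha E+C_\alpha\big(\theta E+\theta P+P^{1/2}\|g_0\|_w+\|\DD\|_w^2\big).
$$
The following lemma is proved in Appendix~\ref{app:interp}.

\begin{lemma}
\label{lem:interp}
Let $h\le s\le s_0(\Omega)$, and let $w>0$ vary by a bounded factor over distances of order $s$. Then, for all $v\in V_h$ and $0\le i\le k$,
$$
\|\nabla^iv\|_w\lesssim s^{-i}\|v\|_w+s^{k+1-i}\,h^{-k-1/2}\,|v|_{J,w}.
$$
\end{lemma}

\noindent{\bf Step 1: the SUPG term.}
We have $\delta\le\delta_0\hh$ and $\delta\eps\le\delta_0\hh^2$. By the inverse inequalities, there is $C_1$, depending only on $\Lambda$, $k$ and the shape regularity, such that
\begin{equation}
\label{eq:C1}
\|\delta L_\eps v\|_w\le C_1\delta_0\|v\|_w,\qquad\|\delta^{1/2}\eps\Delta v\|_w^2\le C_1\delta_0\,\eps\|\nabla v\|_w^2 .
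\end{equation}
The smallness condition on $\delta_0$ is $C_1\delta_0\le1/8$. It gives $2|\int_\Omega wmv|\le\frac12\|v\|_w^2+4\|g_2\|_w^2$, which proves~\eqref{eq:ZY}.

On each element, either $\delta=\delta_0h_K$ or $h_K\le\eps\le\nu$. Together with~\eqref{eq:C1}, this yields
\begin{equation}
\label{eq:m}
\|\hh^{1/2}b\cdot\nabla v\|_w^2\lesssim E,\qquad\|\hh^{-1/2}m\|_w^2\lesssim E+h\|v\|_w^2+\|\hh^{-1/2}g_2\|_w^2 .
\end{equation}
Expanding $m$ and using~\eqref{eq:C1} once more, we also get
\begin{equation}
\label{eq:supg}
\int_\Omega w\,m\;b\cdot\nabla v\ge\tfrac12\|\delta^{1/2}b\cdot\nabla v\|_w^2-\tfrac18\nu\|\nabla v\|_w^2-C\big(h^{1/2}\|v\|_w+\|\hh^{-1/2}g_2\|_w\big)E^{1/2}.
\end{equation}
The last term is negligible.

\medskip\noindent{\bf Step 2: the test function $wv$.}
Let $B(\varphi)$ denote the left-hand side of~\eqref{eq:general}. We claim that
\begin{equation}
\label{eq:claim}
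B(wv)\ge\tfrac12L_\nu Z(y)+\tfrac12E+\text{negligible terms}.
\end{equation}
We introduce the functions of $z\in\R^d$
$$
Y(z)=\int_\Omega\chi_z\,v^2,\qquad H(z)=\int_\Omega\chi_z\,mv,\qquad\text{so that}\quad Z=(Y-2H)\circ\Phi .
$$
We have $\nabla_z\chi_z=-\nabla_x\chi_z$, and $v$ vanishes on $\partial\Omega$. Hence, at $z=\xi$,
$$
\nabla Y=2\int_\Omega wv\nabla v,\qquad\nabla^2Y=-2\int_\Omega v\,\nabla v\otimes\nabla w,\qquad\nabla H=-\int_\Omega mv\nabla w,
$$
and
\begin{equation}
\label{eq:YH}
|\nabla Y|+r|\nabla^2Y|\lesssim P^{1/2}\|\nabla v\|_w,\qquad|H|+r|\nabla H|+r^2|\nabla^2H|\lesssim P^{1/2}\|m\|_w .
\end{equation}
We freeze the coefficients at $y$, using $|b(x)-b(y)|+|c(x)-c(y)|\lesssim r+|x-\xi|$. With $Y$ and $H$ evaluated at $\xi$, we obtain
\begin{align*}
a_\nu(v,wv)&=\nu\|\nabla v\|_w^2-\tfrac\nu2\Delta Y+\tfrac12b(y)\cdot\nabla Y+c(y)Y+O\big(rP^{1/2}\|\nabla v\|_w+rP\big),\\
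(m,b\cdot\nabla(wv))&=\int_\Omega w\,m\;b\cdot\nabla v-b(y)\cdot\nabla H+O\big(P^{1/2}\|m\|_w\big).
\end{align*}
On the other hand, the chain rule, \eqref{eq:Phi}, \eqref{eq:YH} and $\nu/r^2=1/\theta$ give
$$
\tfrac12L_\nu Z(y)=-\tfrac\nu2\Delta Y+\tfrac12b(y)\cdot\nabla Y+\tfrac12c(y)Y-b(y)\cdot\nabla H+O\big((\nu+r)P^{1/2}\|\nabla v\|_w+\theta^{-1}P^{1/2}\|m\|_w\big).
$$
All these error terms are negligible. Indeed, $r\le\theta$ and $\nu+r\le2(\theta\nu)^{1/2}$, so that
$$
rP\le\theta P,\qquad(\nu+r)P^{1/2}\|\nabla v\|_w\le2(\theta P)^{1/2}E^{1/2}.
$$
Moreover, by~\eqref{eq:m} and $h\le\theta^4$,
$$
\theta^{-1}P^{1/2}\|m\|_w\le\theta P+\theta^{-3}h\,\|\hh^{-1/2}m\|_w^2\lesssim\theta\,(E+P+\|\DD\|_w^2).
$$

We turn to the penalty. Since $[v]=0$, the Leibniz formula gives
$$
h_F^i\,\big|[\nabla^i(wv)]-w[\nabla^iv]\big|\lesssim w\sum_{1\le j<i}(h_F/r)^{i-j}\,h_F^j\,|[\nabla^jv]| .
$$
Therefore
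\begin{equation}
\label{eq:Jw}
J(v,wv)=\big(1+O(h/r)\big)|v|_{J,w}^2,\qquad|wv|_{J,1/w}\lesssim|v|_{J,w}.
\end{equation}
We add these identities and use~\eqref{eq:supg}, $h/r\le\theta$ and $c(y)Y\ge0$. This proves~\eqref{eq:claim}.

\medskip\noindent{\bf Step 3: superapproximation.}
Let $\varphi=I_h(wv)\in V_h$ and $\zeta=wv-\varphi$. For $K\in\mathcal T_h$, we set
$$
Q_K^2=\sum_{i=0}^kr^{2(i-k-1)}\int_Kw|\nabla^iv|^2 .
$$
We use the interpolation estimate in $L^\infty(K)$, the Leibniz formula with $\nabla^{k+1}v=0$, and the equivalence of norms on polynomials. For $0\le j\le k$, they give
\begin{equation}
\label{eq:zeta}
\int_Kw^{-1}|\nabla^j\zeta|^2+h_K\int_{\partial K}w^{-1}|\nabla^j\zeta|^2\lesssim h_K^{2(k+1-j)}Q_K^2 .
\end{equation}
By the inverse inequalities,
\begin{equation}
\label{eq:QK}
h_K^{2k}Q_K^2\lesssim\frac{h_K^2}{r^2}\int_Kw\big(|\nabla v|^2+r^{-2}v^2\big).
\end{equation}
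Let $Q^2=\sum_Kh_K^{2k+1}Q_K^2$ if $\gamma=0$, and $Q^2=h^{2k+1}\sum_KQ_K^2$ if $\gamma=1$. Then~\eqref{eq:zeta} implies
\begin{equation}
\label{eq:zetaQ}
\|\hh^{-1/2}\zeta\|_{1/w}+\|\hh^{1/2}\nabla\zeta\|_{1/w}+\gamma|\zeta|_{J,1/w}\lesssim Q,
\end{equation}
and consequently, by~\eqref{eq:m},
\begin{equation}
\label{eq:Bzeta}
|B(\zeta)|\lesssim E^{1/2}\,\nu^{1/2}\|\nabla\zeta\|_{1/w}+\big(E+h\|v\|_w^2+\|\hh^{-1/2}g_2\|_w^2\big)^{1/2}Q .
\end{equation}
We now show that
\begin{equation}
\label{eq:Q}
\nu\|\nabla\zeta\|_{1/w}^2+Q^2\lesssim\theta\,(E+P),
\end{equation}
which implies that $B(\zeta)$ is negligible. By~\eqref{eq:zeta} and~\eqref{eq:QK}, the first term is bounded by $C(h/r)^2(E+P/\theta)$, and $h/r\le\theta^3$. If $\gamma=0$, \eqref{eq:QK} and~\eqref{eq:scales} give
$$
Q^2\lesssim h^3r^{-4}\big(r^2\|\nabla v\|_w^2+P\big)\le\theta^{10}(E+P).
$$
If $\gamma=1$, Lemma~\ref{lem:interp} with $s=\theta r$ and~\eqref{eq:scales} give
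$$
Q^2\lesssim\sum_{i=0}^k\Big(h^{2k+1}r^{-2k-2}\theta^{-2i}P+\theta^{2(k+1-i)}|v|_{J,w}^2\Big)\lesssim\theta^{5k+3}P+\theta^2E .
$$
This proves~\eqref{eq:Q}.

\medskip\noindent{\bf Step 4: conclusion.}
By~\eqref{eq:Jw}--\eqref{eq:zetaQ} and an inverse inequality,
$$
\|\varphi\|_{1/w}\lesssim P^{1/2},\qquad\|\nabla\varphi\|_{1/w}\lesssim\nu^{-1/2}E^{1/2}+r^{-1}P^{1/2},\qquad\gamma|\varphi|_{J,1/w}\lesssim E^{1/2}+Q .
$$
The definition of $\DD$ gives $\|g_1\|_w\le\theta\nu^{1/2}\|\DD\|_w$ and $\gamma|\eta|_{J,w}\lesssim\|\DD\|_w$. Using~\eqref{eq:general}, we deduce that
$$
|B(\varphi)|\lesssim P^{1/2}\|g_0\|_w+\|\DD\|_w\big(E^{1/2}+(\theta P)^{1/2}+Q\big),
$$
which is negligible by~\eqref{eq:Q}. Hence $B(wv)=B(\varphi)+B(\zeta)$ is negligible, and~\eqref{eq:claim} yields
$$
L_\nu Z(y)+E\le\tfrac12E+C\big(\theta E+\theta P+P^{1/2}\|g_0\|_w+\|\DD\|_w^2\big).
$$
For $C\kappa\le1/2$, this is~\eqref{eq:sub}.\qed

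\section{Proof of Theorem~\ref{th:conv}}
\label{app:conv}

We argue by compactness, using a defect measure in the manner of DiPerna~\cite{DiP}. It is enough to show that any sequence with $h\to0$ and $\eps\to\eps_\star\in[0,\theta^4]$ has a subsequence along which the error tends to zero. We write $v=u_h^\eps$. Unless otherwise stated, constants may now depend on $f$ and $\theta$.

The function $v$ satisfies~\eqref{eq:general} with $g_0=f$, $g_1=(\nu-\eps)Gv$, $g_2=\delta f$ and $\eta=0$. By~\eqref{eq:main-stab}, \eqref{eq:garding}, \eqref{eq:m} with $w=1$, and~\eqref{eq:G},
\begin{equation}
\label{eq:bounds}
\|v\|_r+E_1(v)\le C,\qquad\|m\|\le Ch^{1/2},\qquad\|g_1\|\le C\nu^{1/2}.
\end{equation}

\noindent{\bf Step 1: the limit equation.}
Let $\phi\in C_c^\infty(\Omega)$, and take $\varphi=I_h\phi$ in~\eqref{eq:general}. By~\eqref{eq:bounds} and~\eqref{eq:m}, the terms $(m,b\cdot\nabla\varphi)$, $\gamma J(v,\varphi)$ and $(b\cdot\nabla v,\varphi-\phi)$ tend to zero.

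If $\eps_\star>0$, then eventually $\nu=\eps$, and $v$ is bounded in $H^1_0(\Omega)$. Its weak limit points solve~\eqref{eq:pb} with $\eps=\eps_\star$, so $v\to u^{\eps_\star}$ in $L^2(\Omega)$ by the Rellich theorem. The same is true of $u^\eps$, which settles this case.

From now on $\eps_\star=0$, so that $\nu$, $r$ and $\rho$ tend to zero. We extend $v$ and $f$ by zero to $\R^d$. The Gagliardo--Nirenberg inequality on balls of radius $r$ gives, after summation,
$$
\int|v|^{2+4/d}\le C\,\|v\|_r^{4/d}\big(\|v\|^2+r^2\|\nabla v\|^2\big)\le C .
$$
Along a subsequence, $v\rightharpoonup\overline v$ in $L^2$ and $v^2\rightharpoonup\overline z$ in $L^{1+2/d}$. We set $S=\overline z-\overline v^2\ge0$. Since $\|v\|_r\le C$ and $r\to0$, the function $\overline z$ is bounded, and so are $\overline v$ and $S$. Passing to the limit with the test functions above, we get
\begin{equation}
\label{eq:lim1}
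b\cdot\nabla\overline v+c\,\overline v=f\qquad\text{in the sense of distributions in $\Omega$}.
\end{equation}

\noindent{\bf Step 2: the limit energy inequality.}
We claim that
\begin{equation}
\label{eq:lim2}
b\cdot\nabla\overline z+2c\,\overline z\le2f\,\overline v+C_2\theta^3S\qquad\text{in the sense of distributions in $\R^d$},
\end{equation}
where $C_2$ only depends on the constant in~\eqref{eq:G} and on $C_0$.

Fix a smooth function $w>0$ on $\overline\Omega$, and take $\varphi=I_h(wv)=wv-\zeta$ in~\eqref{eq:general}. For small $h$, the estimates \eqref{eq:supg} and \eqref{eq:Jw}--\eqref{eq:Bzeta} hold for this weight, with $r$ replaced by $1$ and with unspecified constants depending on $w$. By~\eqref{eq:QK}, $\nu\|\nabla\zeta\|^2\le Ch^2$. If $\gamma=0$, then $Q^2\le Ch^3/\nu\to0$. If $\gamma=1$, Lemma~\ref{lem:interp} gives $Q^2\le C(h^{2k+1}s^{-2k}+s^2)$ for every fixed small $s$, so again $Q\to0$. All the terms containing $\zeta$ therefore tend to zero.

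By~\eqref{eq:bounds}, the terms $\nu(\nabla v,v\nabla w)$, $(m,v\,b\cdot\nabla w)$ and $(g_1,v\nabla w)$ also tend to zero. Using~\eqref{eq:supg} and~\eqref{eq:Jw}, we are left with
$$
\tfrac78\nu\|\nabla v\|_w^2+\tfrac12\int_\Omega\big(2cw-\dv(bw)\big)v^2\le\int_\Omega wfv+\tfrac\nu2\|\nabla v\|_w^2+\tfrac\nu2\|Gv\|_w^2+o(1).
$$
For any $\phi\in C^\infty(\overline\Omega)$, the function $G\phi$ is bounded uniformly in $\rho$. Writing $Gv=G(v-\phi)+G\phi$ and using~\eqref{eq:G} with $\nu/\rho^2=\theta^3$, we find
$$
\limsup\ \nu\|Gv\|_w^2\le C_2\theta^3\lim\|v-\phi\|_w^2=C_2\theta^3\int_\Omega w\big(S+(\overline v-\phi)^2\big).
$$
Letting $\phi\to\overline v$ in $L^2(\Omega)$, we obtain~\eqref{eq:lim2} tested against $w$. This extends by linearity and continuity to all smooth $w\ge0$, which proves the claim.

\medskip\noindent{\bf Step 3: integration along the trajectories.}
As in~\cite{Ba}, almost every trajectory meets $\partial\Omega$ only transversally and in the relative interior of a face. Indeed, the trajectories through the faces of dimension at most $d-2$ fill a null set. On a face $\Gamma$ with normal $n$, the locally Lipschitz map $(t,z)\mapsto X_t(z)$ has a vanishing Jacobian at its points of differentiability such that $b(z)\cdot n=0$, because $(1,-b(z))$ is then in the kernel of its differential. The area formula shows that the image of these points is a null set as well.

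The maps $X_t$ are bi-Lipschitz. After a change of variables, \eqref{eq:lim1} and~\eqref{eq:lim2} therefore hold as differential relations along almost every trajectory. Let $t(x)\in(0,\infty]$ be the time at which the backward trajectory of $x\in\Omega$ first reaches $\partial\Omega$. While a trajectory is in $\Omega$, we have
$$
\overline v'+c\,\overline v=f,\qquad S'+2cS\le C_2\theta^3S .
$$

If $t(x)<\infty$, the trajectory lies outside $\overline\Omega$ just before it enters, and $\overline z=0$ there. By~\eqref{eq:lim2}, $\overline z'$ is bounded from above. Hence $\overline z$, and with it $\overline v$ and $S$, tend to zero at the entry point. If $t(x)=\infty$, we use instead the boundedness of $\overline v$ and $S$, Lemma~\ref{lem:T}(iii), and the inequality $C_2\theta^3<1/T$, which holds for $\kappa$ small. In both cases, Gronwall's lemma gives, almost everywhere in $\Omega$,
$$
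S=0,\qquad\overline v(x)=\int_0^{t(x)}\pi_x(t)\,f(X_{-t}(x))\,dt .
$$
Since $S=0$, $v$ converges to $\overline v$ strongly in $L^2(\Omega)$.

The exact solutions $u^\eps$ are bounded by $T\|f\|_{L^\infty}$, and $\eps\|\nabla u^\eps\|^2\le C$. Their weak limits satisfy~\eqref{eq:lim1} and, by~\eqref{eq:square}, also~\eqref{eq:lim2}. They therefore converge strongly to the same function.\qed

\section{Proof of Lemma~\ref{lem:interp}}
\label{app:interp}

Since $\Omega$ is Lipschitz, it can be covered by subdomains $U$ of diameter at most $Cs$, each containing a ball of radius $s/C$ and having a Poincar\'e--Wirtinger constant at most $Cs$, and such that their $2s$-neighbourhoods have bounded overlap. For $K\in\mathcal T_h$ and for such a subdomain $U$, we set
$$
N_K^2=\sum_{F\cap K\ne\emptyset}\ \sum_{i=1}^kh_F^{2i-2k-1}\int_F|[\nabla^iv]|^2,\qquad N_U^2=\sum_{K\cap U\ne\emptyset}N_K^2 .
$$
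Let $z_i$ be the continuous piecewise $\PP^k$ tensor field obtained by averaging the values of $\nabla^iv$ at each Lagrange node, including the boundary nodes. In particular $z_0=v$. The standard estimate for this averaging operator~\cite{KP} bounds $\|\nabla^iv-z_i\|_{L^2(K)}^2$ by $C\sum_{F\cap K\neq\emptyset}h_F\int_F|[\nabla^iv]|^2$. With an inverse inequality, it gives
$$
\|\nabla^iv-z_i\|_{L^2(K)}+h_K\|\nabla^{i+1}v-\nabla z_i\|_{L^2(K)}\lesssim h_K^{k+1-i}N_K,\qquad0\le i\le k .
$$
Let $p\in\PP^k$ be such that $\nabla^i(v-p)$ has mean zero on $U$ for all $0\le i\le k$. We apply the Poincar\'e--Wirtinger inequality to $z_i-\nabla^ip$. Since $h\le s$, we obtain
$$
\|\nabla^i(v-p)\|_{L^2(U)}\lesssim s\,\|\nabla^{i+1}(v-p)\|_{L^2(U)}+s^{k+1-i}N_U .
$$
As $\nabla^{k+1}(v-p)=0$ on each element, a downward induction gives $\|\nabla^i(v-p)\|_{L^2(U)}\lesssim s^{k+1-i}N_U$. Moreover,
$$
\|\nabla^ip\|_{L^2(U)}\lesssim s^{-i}\|p\|_{L^2(U)}\lesssim s^{-i}\big(\|v\|_{L^2(U)}+s^{k+1}N_U\big).
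$$
Hence $\|\nabla^iv\|_{L^2(U)}\lesssim s^{-i}\|v\|_{L^2(U)}+s^{k+1-i}N_U$. We square this inequality, multiply it by $\sup_Uw$, and sum over $U$.\qed

\end{document}
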